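\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Absolute stability from a single root count]{Absolute stability and
absolute hyperbolicity of delay systems from a single root count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear delay differential equation is absolutely stable (absolutely
hyperbolic) if it is stable (hyperbolic) whatever the values of its delays.
Yanchuk, Wolfrum, Pereira and Turaev characterized both properties for systems
with finitely many discrete delays. We give a short proof of their criterion in
full generality. All delayed terms are multiplied by one complex gain, and the
theorems of Rouch\'e and Hurwitz then show that an absolutely hyperbolic system
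has exactly as many unstable roots as its instantaneous part. Necessity and
sufficiency of the stability criterion both follow from this count, as does the
equivalence with stability for hierarchically large delays.
\end{abstract}

\maketitle
\tableofcontents{}

\section{Introduction}

Models in optics, biology and control often take the form of delay differential
equations (DDEs) whose delays are poorly known \cite{Erneux,GKC}. It is then
useful to know whether the delays can affect the stability of an equilibrium at
all. After linearization, this is a question about the system
\begin{equation}
\dot{x}(t)=A_{0}x(t)+\sum_{k=1}^{m}A_{k}x(t-\tau_{k}),\qquad
A_{0},\dots,A_{m}\in\mathbb{C}^{n\times n},\quad\tau_{k}\ge0,\label{eq:dde}
\end{equation}
and about the roots of its characteristic function
\begin{equation}
Q(\lambda)=\det\Bigl[\lambda I-A_{0}-\sum_{k=1}^{m}A_{k}e^{-\lambda\tau_{k}}\Bigr].
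\label{eq:Q}
\end{equation}

Yanchuk, Wolfrum, Pereira and Turaev \cite{YWPT} gave necessary and sufficient
conditions for these roots to stay in the open left half-plane, or off the
imaginary axis, for all delays. We reprove their result (Theorem~\ref{thm:main}
below) by keeping the delays fixed and varying a common gain $z$ in front of
the delayed terms:
\begin{equation}
F(\lambda,z)=\det\Bigl[\lambda I-A_{0}-z\sum_{k=1}^{m}A_{k}e^{-\lambda\tau_{k}}\Bigr],
\qquad z\in\mathbb{C}.\label{eq:F}
\end{equation}
This function joins $Q$, at $z=1$, to the characteristic polynomial of $A_{0}$,
at $z=0$. The resulting proof is simpler in three respects:
\begin{itemize}
\item one argument gives both necessity and sufficiency;
\item it is the same for one delay as for many, and involves no limit of small
or large delays;
\item it only counts zeros, so that branches of roots, resolvents and spectral
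radii are not needed.
\end{itemize}

We briefly recall the earlier results and methods. Hale, Infante and Tsen
\cite{HIT} characterized hyperbolicity and stability for all delays in the case
of real coefficients. The hyperbolicity part of Theorem~\ref{thm:main}, which
is a direct substitution, goes back to them. Their stability criterion has a
condition on $A_{0}+\dots+A_{m}$, the matrix that one reaches by shrinking the
delays to zero. Theorem~\ref{thm:main} has a condition on $A_{0}$ instead, and
the passage between the two matrices is its main difficulty.

Conditions on $A_{0}$ appear in the frequency-sweeping tests, which originate
with Tsypkin (see the survey \cite{Tour}) and were developed for systems by
Chen and Latchman \cite{CL}; see also \cite{GKC}. In this approach one inverts
$\lambda I-A_{0}$ in the right half-plane and applies a maximum principle for
the spectral radius or the structured singular value \cite{BD}. The inversion
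presupposes that $A_{0}$ is stable, so the necessity of this condition requires
a separate argument. Criteria in terms of the spectra of phase-dependent
matrices were also obtained by Michiels and Niculescu \cite{MN} and, for one
delay, by Scholl and Gr\"oll \cite{SG}.

The proof in \cite{YWPT} rests on six lemmas (Lemmas 9 and 14--18 there). It
follows branches of roots, adds the delayed terms one at a time, and
distinguishes cases according to the eigenvalues met on the imaginary axis.
Sufficiency then uses continuation from zero delays, and necessity uses a limit
of large delays. This is the proof with which we have made a detailed
comparison; for the other works we compare only statements and general methods.

The ingredients of our argument are classical. Step~1 in Sec.~\ref{sec:proof}
is a frequency sweep. It is a zero-counting version of an idea used in
\cite[Lemmas 9 and 14]{YWPT}, where a root $z(\omega)$ is followed as
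$|\omega|\to\infty$. Step~3 is the deformation of the gain familiar from the
Nyquist criterion and the small-gain theorem. Our contribution is to run these
steps on the single function \eqref{eq:F}, with no hypothesis on $A_{0}$, and
to join them at zero frequency by the Hurwitz theorem.

\section{The criterion and the number of unstable roots}\label{sec:results}

We keep the notation of \cite{YWPT} and its labels for the conditions. The
spectrum and the spectral radius of a matrix $A$ are $\sigma(A)$ and $\rho(A)$,
and $A$ is \emph{Hurwitz} if $\sigma(A)$ lies in the open left half-plane.
Roots and eigenvalues are counted with multiplicity, and those with positive
real part are called \emph{unstable}. For
$\Phi=(\varphi_{1},\dots,\varphi_{m})$ in
$\mathbb{T}^{m}=(\mathbb{R}/2\pi\mathbb{Z})^{m}$, let
\[
S(\Phi)=A_{0}+\sum_{k=1}^{m}A_{k}e^{i\varphi_{k}}.
\]

\begin{defn}
For given delays, system \eqref{eq:dde} is \emph{stable} if $Q$ has no root
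with $\Re\lambda\ge0$, and \emph{hyperbolic} if $Q$ has no root with
$\Re\lambda=0$. It is \emph{absolutely stable}, or \emph{absolutely
hyperbolic}, if the respective property holds for all
$\tau_{1},\dots,\tau_{m}\ge0$.
\end{defn}

Stability in this sense is equivalent to exponential stability of the zero
solution \cite{HVL}. The main result of \cite{YWPT} is the following.

\begin{thm}[{\cite[Theorem 2]{YWPT}}]\label{thm:main}
Consider the conditions
\begin{itemize}
\item[\textup{(A1.1)}] $A_{0}$ is Hurwitz;
\item[\textup{(A1.2)}] $\det S(0)\ne0$;
\item[\textup{(A1.3)}] no matrix $S(\Phi)$, $\Phi\in\mathbb{T}^{m}$, has an
eigenvalue $i\omega$ with $\omega\in\mathbb{R}\setminus\{0\}$.
\end{itemize}
Absolute hyperbolicity of \eqref{eq:dde} is equivalent to \textup{(A1.2)} and
\textup{(A1.3)}. Absolute stability is equivalent to all three conditions.
\end{thm}

Note that $S(\Phi)$ may be singular for $\Phi\ne0$. This borderline case is
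explicit in the second form of the criterion.

\begin{thm}[{\cite[Theorem 3]{YWPT}}]\label{thm:second}
Absolute stability of \eqref{eq:dde} is equivalent to \textup{(A1.2)} together
with
\begin{itemize}
\item[\textup{(A2.2)}] for every $\Phi\in\mathbb{T}^{m}$, all nonzero
eigenvalues of $S(\Phi)$ have negative real part.
\end{itemize}
\end{thm}

We obtain both theorems from one statement, which also covers unstable systems.

\begin{thm}[Root count]\label{thm:count}
Assume \textup{(A1.2)} and \textup{(A1.3)}, and let the delays $\tau_{k}\ge0$
be arbitrary. Then $Q(\lambda)$ and $\det[\lambda I-A_{0}]$ have no roots on
the imaginary axis, and they have the same number of unstable roots.
\end{thm}

In particular, a system that satisfies (A1.2) and (A1.3) and is stable for one
choice of delays is absolutely stable. The choice of zero delays gives the
criterion of \cite{HIT} for system \eqref{eq:dde}. The choice of large delays
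leads to the next result.

\begin{thm}[{\cite[Theorem 5]{YWPT}}]\label{thm:hier}
Absolute stability of \eqref{eq:dde} is equivalent to the existence of
$\varepsilon_{0}>0$ such that the system is stable for all delays of the form
\begin{equation}
\tau_{1}=\varepsilon^{-1},\qquad\tau_{k}=\nu_{k}\varepsilon^{-k}\quad(2\le k\le m),
\label{eq:hier}
\end{equation}
with $0<\varepsilon<\varepsilon_{0}$ and $1\le\nu_{k}<1+\varepsilon^{k-1}$.
\end{thm}

\noindent\textbf{Organisation of the paper.} Section~\ref{sec:scalar}
illustrates the role of the gain by scalar examples. Sections~\ref{sec:one}
and~\ref{sec:many} contain the consequences for one delay and for hierarchical
delays. Theorems~\ref{thm:main}--\ref{thm:count} are proved in
Sec.~\ref{sec:proof}, which uses nothing from
Secs.~\ref{sec:scalar}--\ref{sec:many} and can be read first. We conclude in
Sec.~\ref{sec:con}.

\section{Scalar examples}\label{sec:scalar}

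Consider
\[
\dot{x}(t)=a\bigl(x(t)+x(t-\tau)\bigr),\qquad a=\pm1.
\]
The circle $S(\varphi)=a(1+e^{i\varphi})$ meets the imaginary axis only at the
origin, and $S(0)=2a$. Hence (A1.2) and (A1.3) hold. By
Theorem~\ref{thm:count}, the equation is absolutely stable for $a=-1$, and it
has exactly one unstable root for $a=1$ and every $\tau$.

The mechanism of the proof is visible here. The only zero of $F(i\omega,\cdot)$
is
\[
z(\omega)=(ia\omega-1)e^{i\omega\tau},\qquad|z(\omega)|^{2}=1+\omega^{2}.
\]
It lies outside the closed unit disc for $\omega\ne0$ and touches the disc at
$z(0)=-1$. It therefore avoids the segment $[0,1]$, and the gain can be lowered
from $1$ to $0$ without producing a root on the imaginary axis.

Condition (A1.2) ensures that the point of contact is not $z=1$, and it cannot
be dropped from the count. Indeed, $\dot{x}(t)=x(t)-x(t-\tau)$ satisfies (A1.3)
and has $Q(\lambda)=\lambda-1+e^{-\lambda\tau}$. There is no unstable root for
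$\tau=0$. For $\tau>1$ there is a positive root, since $Q(0)=0$, $Q'(0)<0$ and
$Q(1)>0$.

\section{One delay and the frequency-sweeping test}\label{sec:one}

For $m=1$ we recover the spectral radius test of \cite{CL,GKC} in the form
given in \cite[Lemma 11]{YWPT}, along with its hyperbolic counterpart.

\begin{cor}
Let $m=1$. System \eqref{eq:dde} is absolutely hyperbolic exactly when $A_{0}$
has no eigenvalue on the imaginary axis, $\det(A_{0}+A_{1})\ne0$, and
\begin{equation}
\rho\bigl((i\omega I-A_{0})^{-1}A_{1}\bigr)<1\quad\text{for all real }\omega\ne0.
\label{eq:rho}
\end{equation}
It is absolutely stable exactly when, in addition, $A_{0}$ is Hurwitz.
\end{cor}

\begin{proof}
The first two conditions are necessary by Theorems~\ref{thm:main}
and~\ref{thm:count}, so we assume them. Then
\[
F(i\omega,z)=\det[i\omega I-A_{0}]\,
\det\bigl[I-ze^{-i\omega\tau_{1}}(i\omega I-A_{0})^{-1}A_{1}\bigr].
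\]
Thus \eqref{eq:rho} says that $F(i\omega,z)\ne0$ for $\omega\ne0$ and
$|z|\le1$. This property gives (A1.3) on taking $|z|=1$, and it follows from
(A1.3) by Step~1 in Sec.~\ref{sec:proof}. Now apply Theorem~\ref{thm:main}.
\end{proof}

Geometrically, the zeros $z_{j}(\omega)$ of $F(i\omega,\cdot)$ determine the
asymptotic continuous spectrum for large delay \cite{LWY}, whose rescaled real
parts are $-\ln|z_{j}(\omega)|$. Zeros outside the closed unit disc correspond
to the stable part of this spectrum.

\section{Hierarchically large delays}\label{sec:many}

The delays \eqref{eq:hier} realize every phase vector at every nonzero
frequency, as observed in \cite[Lemma 17]{YWPT}. Given the root count, nothing
else is needed.

\begin{proof}[Proof of Theorem \ref{thm:hier}]
An absolutely stable system is stable for the delays \eqref{eq:hier}.
Conversely, assume stability for these delays. Then $Q(0)\ne0$, which is
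(A1.2). Let $\omega\ne0$ and $\Phi\in\mathbb{T}^{m}$ be given. Choose
$\varepsilon\in(0,\varepsilon_{0})$ with $\varepsilon^{-1}>2\pi/|\omega|$ and
$-\omega\varepsilon^{-1}\equiv\varphi_{1}\pmod{2\pi}$. For $k\ge2$, the
admissible values of $\tau_{k}$ fill an interval of length $\varepsilon^{-1}$,
so one of them satisfies $-\omega\tau_{k}\equiv\varphi_{k}\pmod{2\pi}$. For
these delays,
\[
\det[i\omega I-S(\Phi)]=Q(i\omega)\ne0.
\]
This proves (A1.3). Since the system is stable for one choice of delays, it is
absolutely stable by Theorem~\ref{thm:count}.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:second} and \ref{thm:count}}
\label{sec:proof}

We use the theorems of Rouch\'e and Hurwitz in the following standard forms;
see \cite[Chapters 4 and 5]{Ahlfors}.
\begin{itemize}
\item[(R)] Let $D\subset\mathbb{C}$ be an open disc or half-disc and
$J\subset\mathbb{R}$ an interval. Let $f:J\times\mathbb{C}\to\mathbb{C}$ be
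continuous, and holomorphic in the second variable. If $f$ does not vanish on
$J\times\partial D$, then the number of zeros of $f(t,\cdot)$ in $D$ is the
same for all $t\in J$.
\item[(H)] A locally uniform limit of zero-free holomorphic functions on an
open disc is either zero-free or identically zero.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix the delays, let $F$ be given by \eqref{eq:F}, and take
$R>\sum_{k=0}^{m}\|A_{k}\|$, where $\|\cdot\|$ is the operator norm. The
eigenvalues of a matrix are bounded by its norm, so
\begin{equation}
F(\lambda,z)\ne0\quad\text{for }\ \Re\lambda\ge0,\ \ |\lambda|\ge R,\ \ |z|\le1.
\label{eq:far}
\end{equation}

\emph{Step 1: $F(i\omega,z)\ne0$ for real $\omega\ne0$ and $|z|\le1$.} For
$z=e^{i\theta}$ this follows from (A1.3), because
\[
F(i\omega,e^{i\theta})=\det[i\omega I-S(\Phi)]\quad\text{with}\quad
\varphi_{k}=\theta-\omega\tau_{k}.
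\]
By (R), the number of zeros of $F(i\omega,\cdot)$ in $|z|<1$ is therefore
constant on each of the half-lines $\omega>0$ and $\omega<0$. By
\eqref{eq:far}, it is zero at $\omega=\pm R$.

\emph{Step 2: $F(0,z)\ne0$ for $0\le z\le1$.} By (A1.2), we have
$F(0,1)=\det[-S(0)]\ne0$. Hence the polynomial $F(0,\cdot)$ is not identically
zero. It is the locally uniform limit of $F(i\omega,\cdot)$ as $\omega\to0$, so
by Step~1 and (H) it has no zeros in $|z|<1$.

\emph{Step 3: lowering the gain.} Let
$D=\{\lambda:\Re\lambda>0,\ |\lambda|<R\}$. By \eqref{eq:far} and Steps~1
and~2, for every $z\in[0,1]$ all zeros of $F(\cdot,z)$ with $\Re\lambda\ge0$
lie in $D$. In particular, none lies on the imaginary axis or on $\partial D$.
By (R), the functions $F(\lambda,1)=Q(\lambda)$ and
$F(\lambda,0)=\det[\lambda I-A_{0}]$ have equally many zeros in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
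For real $\omega$,
\[
Q(i\omega)=\det\bigl[i\omega I-S(-\omega\tau_{1},\dots,-\omega\tau_{m})\bigr].
\]
As the delays run over $[0,\infty)^{m}$, the phase vector on the right stays at
$0$ if $\omega=0$, and it covers $\mathbb{T}^{m}$ if $\omega\ne0$. So absolute
hyperbolicity is equivalent to (A1.2) and (A1.3). In particular, these two
conditions are necessary for absolute stability. When they hold,
Theorem~\ref{thm:count} shows that, for any delays, the system is stable if and
only if $A_{0}$ is Hurwitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Conditions (A1.2) and (A2.2) imply (A1.3), and they imply that $S(0)$ is
Hurwitz. The system is thus stable for zero delays, and hence for all delays by
Theorem~\ref{thm:count}.

Conversely, let the system be absolutely stable, so that (A1.1)--(A1.3) hold.
If $\det S(\Phi)\ne0$, these conditions remain true when $A_{k}$ is replaced by
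$A_{k}e^{i\varphi_{k}}$ for $k=1,\dots,m$. By Theorem~\ref{thm:main}, the new
system is stable for zero delays, that is, $S(\Phi)$ is Hurwitz. Such $\Phi$
are dense in $\mathbb{T}^{m}$, since $\det S(\Phi)$ is a trigonometric
polynomial that does not vanish at $0$. By continuity of eigenvalues, every
$S(\Phi)$ has its spectrum in $\Re\lambda\le0$. Together with (A1.3), this
gives (A2.2).
\end{proof}

\section{Conclusions}\label{sec:con}

If no change of the delays can put a characteristic root on the imaginary axis,
then neither can a uniform weakening of the delayed feedback. An absolutely
hyperbolic system can therefore be deformed, through hyperbolic systems, into
the ordinary differential equation $\dot{x}=A_{0}x$. Its number of unstable
roots is determined by $A_{0}$ alone and is at most $n$. The criterion of
\cite{YWPT} for absolute stability is the case in which this number is zero.

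\end{document}
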